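\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\cf}[2]{\langle #1, #2 \rangle}
\newcommand{\mv}[1]{\xrightarrow{#1}}
\newcommand{\wpre}{\mathit{wpre}}
\newcommand{\step}{\mathit{step}}
\newcommand{\run}{\mathit{run}}
\newcommand{\ch}{\mathtt{ch}}
\newcommand{\ite}[3]{\mathtt{if}\:#1\:\mathtt{then}\:#2\:\mathtt{else}\:#3}
\newcommand{\whl}[2]{\mathtt{while}\:#1\:\mathtt{do}\:#2}
\newcommand{\oh}{\widehat{o}}
\newcommand{\Oh}{\widehat{O}}

\newenvironment{proof}{\noindent{\em Proof.}}{\hfill $\Box$ \medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Verifying Subgame-Perfect Mechanisms \\ One Move at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pauly added simultaneous choices to the WHILE-language and gave a Hoare
calculus for the resulting mechanisms, whose assertions claim that some
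subgame-perfect equilibrium has a given outcome. He proved the calculus sound
and complete. We give a simpler, self-contained proof of this result under the
original hypotheses, by reducing both derivability and validity to a condition
on a single move of the game. The proof does not glue equilibria together or
approximate loops by their iterations, and one short argument deals with all
infinite runs.
\end{abstract}

\section{Introduction}

An auction or a voting procedure can be written down as a program in which
some values are supplied by self-interested agents. It is then natural to
verify it with the tools developed for ordinary programs, such as Floyd's
annotations \cite{Floyd} and Hoare's calculus \cite{Hoare}. Logics of this kind
exist for games in which players try to enforce a goal \cite{Mamouras,Butte},
and subgame perfection in infinite games has been studied by coalgebraic means
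\cite{AW,Ghani}.

Pauly \cite{Pauly} showed that Hoare's own rules, together with one axiom for
choices, are sound and complete for subgame-perfect equilibria. His proof, the
only one we know of, follows the constructs of the language. A composition
lemma glues an equilibrium of one mechanism to a family of equilibria of
another. An iteration lemma repeats this gluing along the finite iterations of
a loop, passes to the limit, and checks the equilibrium property by a further
induction. A decomposition lemma cuts an equilibrium at the boundary between
two mechanisms. Each of the three has to separate finite from infinite runs.

The present proof follows the moves of the game instead. We attach an assertion
to every mechanism that may remain to be played, and call this annotation
{\em consistent} if each outcome it promises is a Nash equilibrium outcome of
the next move, with payoffs among those it promises after that move. A
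consistent annotation unfolds into a subgame-perfect equilibrium in one pass
down the game tree, regardless of the syntax of the mechanism. Soundness then
holds because the derivable preconditions are consistent. Completeness holds
because the weakest preconditions are consistent and every consistent
annotation yields a derivation.

The ingredients have well-known sources. Consistency combines Floyd's
verification conditions with the self-generating sets of Abreu, Pearce and
Stacchetti \cite{APS}, and unfolding is a relative of the one-deviation property
\cite{Osborne,AW}. The outcomes we give to infinite runs are those of Pauly's
iteration lemma, adapted from iterations to single moves, and Lemma
\ref{first} is a one-move analogue of his decomposition lemma. Proving
soundness by showing that derivability survives a transition is the method of
Wright and Felleisen \cite{WF}; compare also the strong soundness of proof
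outlines in \cite{AO}. For ordinary programs, the passage from annotations to
derivations is the Floyd completeness theorem of Nagasamudram and Naumann
\cite{NN}. Our contribution is to combine these ideas so that composition and
iteration need no game-theoretic argument of their own. No result from these
works is assumed.

Sections \ref{syntax} to \ref{correct} recall the definitions of \cite{Pauly}.
Section \ref{calculus} states the calculus and contains the entire proof, and
section \ref{example} illustrates the treatment of infinite runs.

\section{Syntax of MPL}
\label{syntax}

Fix a nonempty, possibly infinite set $Ags$ of agents, a set $MV$ of variables
and a first-order signature. Let $t$ range over terms and $B$ over
quantifier-free formulas. The {\em mechanisms} of the mechanism programming
language MPL are given by
\[ \gamma \; ::= \; x:=t \;\mid\; \ch_A(X) \;\mid\; \gamma_1;\gamma_2 \;\mid\;
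\ite{B}{\gamma_1}{\gamma_2} \;\mid\; \whl{B}{\gamma}. \]
Here $A \subseteq Ags$ is finite and nonempty, and $X=\{x_a \mid a \in A\}$
consists of distinct variables. In $\ch_A(X)$ the agents $a \in A$
simultaneously pick values for their variables $x_a$.

We also use an empty mechanism $\Lambda$, with the convention that
$\Lambda;\gamma$ stands for $\gamma$. The letters $\gamma,\delta$ always denote
proper mechanisms, whereas $\pi$ may also be $\Lambda$.

\section{Operational Semantics via Games}
\label{semantics}

An interpretation ${\mathcal I}$ consists of a structure for the signature,
with domain $D$, and a preference relation $\geq_a$ on $D$ for each agent $a$.
As in \cite{Pauly}, we assume only that each $\geq_a$ is reflexive and
transitive, and that some element $-\infty \in D$ satisfies
$o \geq_a -\infty$ for all $o \in D$ and all $a$. We fix an arbitrary such
${\mathcal I}$ and leave it out of the notation.

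A {\em state} is a map $s: MV \to D$, and $S$ is the set of states. The state
$s^x_t$ results from $s$ by giving $x$ the value of $t$ at $s$. For
$d \in D^A$, the state $s^X_d$ results from $s$ by giving each $x_a$ the value
$d(a)$. A {\em configuration} is a pair $\cf{\pi}{s}$, and the transitions
between configurations are generated as follows:
\[ \begin{array}{|rcll|}
\hline
\cf{x:=t}{s} & \mv{\emptyset} & \cf{\Lambda}{s^x_t} & \\
\cf{\ch_A(X)}{s} & \mv{A} & \cf{\Lambda}{s^X_d} & \mbox{for } d \in D^A \\
\cf{\ite{B}{\gamma_1}{\gamma_2}}{s} & \mv{\emptyset} & \cf{\gamma_1}{s}
  & \mbox{if } s \models B \\
\cf{\ite{B}{\gamma_1}{\gamma_2}}{s} & \mv{\emptyset} & \cf{\gamma_2}{s}
  & \mbox{if } s \not\models B \\
\cf{\whl{B}{\delta}}{s} & \mv{\emptyset} & \cf{\delta;\whl{B}{\delta}}{s}
  & \mbox{if } s \models B \\
\cf{\whl{B}{\delta}}{s} & \mv{\emptyset} & \cf{\Lambda}{s}
  & \mbox{if } s \not\models B \\
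\cf{\gamma_1;\gamma_2}{s} & \mv{A} & \cf{\pi;\gamma_2}{s'}
  & \mbox{if } \cf{\gamma_1}{s} \mv{A} \cf{\pi}{s'} \\[1ex]
\hline
\end{array} \]
Thus $\cf{\Lambda}{s}$ has no successor. By induction on $\gamma$, each
$\cf{\gamma}{s}$ determines a set $A$ of {\em movers} and has exactly one
successor for each {\em move} $d \in D^A$. If $A=\emptyset$, there is just one
move.

The tree $G(\pi,s)$ consists of the {\em histories}, that is, the finite
transition sequences starting at $\cf{\pi}{s}$. A {\em run} is a maximal finite
or infinite transition sequence starting there. A {\em strategy} for agent $a$
picks an element of $D$ at each history where $a$ is a mover. Given a profile
$\sigma$ of strategies, $\run(\sigma,h)$ is the run which begins with the
history $h$ and follows $\sigma$ from then on.

An {\em outcome function} $\oh$ assigns an element of $D$ to each run. We write
$\oh(\sigma,h)$ for $\oh(\run(\sigma,h))$, and $\oh(\sigma)$ when $h$ is the
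root. The profile $\sigma$ is a {\em subgame-perfect equilibrium} (SPE) for
$\oh$ if it is a Nash equilibrium in every subgame, that is, if
\[ \oh(\sigma,h) \geq_a \oh(\tau,h) \]
for every history $h$, every agent $a$, and every profile $\tau$ which differs
from $\sigma$ at most in the strategy of $a$.

\section{Mechanism Correctness}
\label{correct}

Pre- and postconditions are {\em e-predicates}, arbitrary subsets of
$S \times D$. We identify a test $B$ with the e-predicate
$\{(s,o) \mid s \models B\}$, write $\overline{B}$ for its complement, and put
$Q[x/t]=\{(s,o) \mid (s^x_t,o) \in Q\}$.

For a given tree, $\Oh_Q$ is the set of outcome functions $\oh$ such that
$(s',\oh(r)) \in Q$ whenever $r$ is a finite run with last state $s'$. The
outcomes of infinite runs are unconstrained. The {\em weakest precondition} is
\[ \wpre(\pi,Q) = \{(s,o) \mid G(\pi,s) \mbox{ has an SPE $\sigma$ for some
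$\oh \in \Oh_Q$ with } \oh(\sigma)=o\}. \]
In particular $\wpre(\Lambda,Q)=Q$. The assertion $\{P\}\gamma\{Q\}$ is
{\em valid}, written $\models \{P\}\gamma\{Q\}$, if
$P \subseteq \wpre(\gamma,Q)$.

\section{Axiomatic Mechanism Verification}
\label{calculus}

\subsection{The Calculus}

We write $\vdash \{P\}\gamma\{Q\}$ if the assertion can be derived in Pauly's
calculus:
\[ \begin{array}{|cr|}
\hline & \\[-1ex]
\{Q[x/t]\}\; x:=t \;\{Q\} & \mbox{(ass.)} \\[2ex]
\{\wpre(\ch_A(X),Q)\}\; \ch_A(X) \;\{Q\} & \mbox{(choice)} \\[2ex]
\dfrac{\{P\}\gamma_1\{R\} \qquad \{R\}\gamma_2\{Q\}}
      {\{P\}\;\gamma_1;\gamma_2\;\{Q\}} & \mbox{(comp.)} \\[3ex]
\dfrac{\{P \cap B\}\gamma_1\{Q\} \qquad \{P \cap \overline{B}\}\gamma_2\{Q\}}
      {\{P\}\;\ite{B}{\gamma_1}{\gamma_2}\;\{Q\}} & \mbox{(if)} \\[3ex]
\dfrac{\{P \cap B\}\delta\{P\}}
      {\{P\}\;\whl{B}{\delta}\;\{P \cap \overline{B}\}} & \mbox{(while)} \\[3ex]
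\dfrac{P \subseteq P' \qquad \{P'\}\gamma\{Q'\} \qquad Q' \subseteq Q}
      {\{P\}\gamma\{Q\}} & \mbox{(l.c.)} \\[3ex]
\hline
\end{array} \]

\subsection{Consistent Annotations}

An {\em annotation} $W$ assigns an e-predicate $W(\pi)$ to every $\pi$. One may
read $(s,o) \in W(\pi)$ as the promise of outcome $o$ when $\pi$ remains to be
played in state $s$.

Let $\cf{\gamma}{s}$ have movers $A$ and successors $\cf{\pi_d}{s_d}$ for
$d \in D^A$. We put $(s,o) \in \step(\gamma,W)$ if there are a payoff table
$u: D^A \to D$ and a move $d^* \in D^A$ such that
\begin{itemize}
\item[(a)] $(s_d,u(d)) \in W(\pi_d)$ for every move $d$;
\item[(b)] $u(d^*)=o$, and $o \geq_a u(d)$ whenever $a \in A$ and $d$ differs
from $d^*$ at most at $a$.
\end{itemize}
Condition (b) says that $d^*$ is a Nash equilibrium of $u$ with outcome $o$.
Note that $\step(\gamma,W)$ is monotone in $W$. We call $W$ {\em consistent} if
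\[ W(\gamma) \subseteq \step(\gamma,W) \quad \mbox{for every mechanism }
\gamma. \]

Write $W^\delta$ for the annotation $W^\delta(\pi)=W(\pi;\delta)$, so that
$W^\delta(\Lambda)=W(\delta)$. The transition rules give
\begin{align}
\step(x:=t,W) &= W(\Lambda)[x/t], \label{e-ass} \\
\step(\ch_A(X),W) &= \wpre(\ch_A(X),W(\Lambda)), \label{e-ch} \\
\step(\gamma_1;\gamma_2,W) &= \step(\gamma_1,W^{\gamma_2}), \label{e-comp} \\
\step(\ite{B}{\gamma_1}{\gamma_2},W) &=
  (B \cap W(\gamma_1)) \cup (\overline{B} \cap W(\gamma_2)), \label{e-if} \\
\step(\whl{B}{\delta},W) &=
  (B \cap W(\delta;\whl{B}{\delta})) \cup (\overline{B} \cap W(\Lambda)).
  \label{e-while}
\end{align}
Indeed, in (\ref{e-ass}), (\ref{e-if}) and (\ref{e-while}) there are no movers,
so (a) and (b) just say that $W$ promises $o$ at the unique successor. Equation
(\ref{e-comp}) restates the last transition rule. In (\ref{e-ch}) the game ends
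after one move, so an outcome function in $\Oh_{W(\Lambda)}$ is a table
satisfying (a), a profile is a move, and being an SPE with outcome $o$ is (b).

\subsection{Soundness}

The next lemma is the only place where an equilibrium of an unbounded game has
to be built. Its proof does not look at the form of the mechanism.

\begin{lemma}[Unfolding]
\label{unfold}
If $W$ is consistent, then $W(\gamma) \subseteq \wpre(\gamma,W(\Lambda))$ for
every $\gamma$.
\end{lemma}
\begin{proof}
Let $(s,o) \in W(\gamma)$. Working down from the root of $G(\gamma,s)$, we
define a profile $\sigma$ and give each history $h$ a label $v(h) \in D$ such
that $(s',v(h)) \in W(\pi)$, where $\cf{\pi}{s'}$ is the last configuration of
$h$. The root gets the label $o$. If $h$ has been labelled and
$\pi \neq \Lambda$, consistency lets us choose $u$ and $d^*$ witnessing
$(s',v(h)) \in \step(\pi,W)$. Let $\sigma$ play $d^*$ at $h$, and label the
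extension of $h$ by each move $d$ with $u(d)$. By (a), the new labels are as
required.

Let $\oh$ assign to a finite run its last label, so that
$\oh \in \Oh_{W(\Lambda)}$. To an infinite run it assigns the eventual value of
its labels if they are eventually constant, and $-\infty$ otherwise.

Now take any history $h$. By (b), a move according to $\sigma$ leaves the label
unchanged. Hence $\oh(\sigma,h)=v(h)$, and in particular $\oh(\sigma)=o$. If
$\tau$ differs from $\sigma$ only for agent $a$, then by (b) again, each move
according to $\tau$ leaves the label unchanged or weakly lowers it for $a$. By
transitivity, all labels on $\run(\tau,h)$ from $h$ onwards are
$\leq_a v(h)$. The outcome of this run is one of these labels or $-\infty$, so
$\oh(\sigma,h) \geq_a \oh(\tau,h)$. Thus $\sigma$ is an SPE.
\end{proof}

\begin{theorem}[Soundness]
\label{sound}
If $\vdash \{P\}\gamma\{Q\}$ then $\models \{P\}\gamma\{Q\}$.
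\end{theorem}
\begin{proof}
For each e-predicate $Q$, define an annotation $T_Q$ by
\[ T_Q(\Lambda)=Q, \qquad
T_Q(\gamma)=\bigcup \{P \mid \; \vdash \{P\}\gamma\{Q\}\}. \]
It suffices to show that $T_Q$ is consistent, for then Lemma \ref{unfold} gives
$T_Q(\gamma) \subseteq \wpre(\gamma,Q)$. So we prove, by induction on
derivations, that $\vdash \{P\}\gamma\{Q\}$ implies
$P \subseteq \step(\gamma,T_Q)$.

For the two axioms, this is (\ref{e-ass}) and (\ref{e-ch}).

For (if), the premises give $P \cap B \subseteq T_Q(\gamma_1)$ and
$P \cap \overline{B} \subseteq T_Q(\gamma_2)$, and (\ref{e-if}) applies.

For (while), we have $\gamma=\whl{B}{\delta}$ and
$P \cap \overline{B}=Q=T_Q(\Lambda)$. Applying (comp.) to the premise and the
conclusion of the rule gives $P \cap B \subseteq T_Q(\delta;\gamma)$, and
(\ref{e-while}) applies.

For (comp.), the premise $\vdash \{R\}\gamma_2\{Q\}$ gives
$T_R(\pi) \subseteq T_Q(\pi;\gamma_2)$ for all $\pi$, directly if
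$\pi=\Lambda$ and by (comp.) otherwise. By the induction hypothesis,
monotonicity and (\ref{e-comp}),
\[ P \subseteq \step(\gamma_1,T_R) \subseteq \step(\gamma_1,T_Q^{\gamma_2})
= \step(\gamma_1;\gamma_2,T_Q). \]

For (l.c.), the inclusion $Q' \subseteq Q$ gives
$T_{Q'}(\pi) \subseteq T_Q(\pi)$ for all $\pi$, directly if $\pi=\Lambda$ and
by (l.c.) otherwise. By the induction hypothesis and monotonicity,
$P \subseteq P' \subseteq \step(\gamma,T_{Q'}) \subseteq \step(\gamma,T_Q)$.
\end{proof}

\subsection{Completeness}

In the other direction, we only need to inspect the first move of an
equilibrium.

\begin{lemma}[First move]
\label{first}
For every $Q$, the annotation $W(\pi)=\wpre(\pi,Q)$ is consistent.
\end{lemma}
\begin{proof}
Let $\oh$ and $\sigma$ witness $(s,o) \in \wpre(\gamma,Q)$. Let $d^*$ be the
first move under $\sigma$, and put $u(d)=\oh(\sigma,h_d)$, where $h_d$ extends
the root by the move $d$. The subtree at $h_d$ is a copy of $G(\pi_d,s_d)$. On
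it, $\oh$ restricts to a member of $\Oh_Q$ and $\sigma$ to an SPE with outcome
$u(d)$, which gives (a). Clearly $u(d^*)=o$. If $d$ differs from $d^*$ at most
at $a$, then $a$ can obtain $u(d)$ by changing her strategy at the root alone.
Hence $o \geq_a u(d)$, which gives (b).
\end{proof}

\begin{theorem}[Completeness]
\label{complete}
If $\models \{P\}\gamma\{Q\}$ then $\vdash \{P\}\gamma\{Q\}$.
\end{theorem}
\begin{proof}
By Lemma \ref{first} and (l.c.), it suffices to prove that
\[ \vdash \{W(\gamma)\}\;\gamma\;\{W(\Lambda)\} \quad
\mbox{for every consistent } W. \]
We use induction on $\gamma$. Observe that if $W$ is consistent then so is each
$W^\delta$, since by (\ref{e-comp}) we have
$W(\gamma';\delta) \subseteq \step(\gamma';\delta,W)=\step(\gamma',W^\delta)$
for all $\gamma'$.

For an assignment or a choice, consistency and (\ref{e-ass}) or (\ref{e-ch})
show that $W(\gamma)$ is contained in the precondition of the axiom with
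postcondition $W(\Lambda)$. Apply (l.c.).

For $\gamma=\gamma_1;\gamma_2$, the induction hypothesis for $W^{\gamma_2}$
gives $\vdash \{W(\gamma)\}\gamma_1\{W(\gamma_2)\}$, and for $W$ it gives
$\vdash \{W(\gamma_2)\}\gamma_2\{W(\Lambda)\}$. Apply (comp.).

For $\gamma=\ite{B}{\gamma_1}{\gamma_2}$, consistency and (\ref{e-if}) give
$W(\gamma) \cap B \subseteq W(\gamma_1)$ and
$W(\gamma) \cap \overline{B} \subseteq W(\gamma_2)$. Apply the induction
hypothesis, (l.c.) and (if).

For $\gamma=\whl{B}{\delta}$, consistency and (\ref{e-while}) give
$W(\gamma) \cap B \subseteq W(\delta;\gamma)$ and
$W(\gamma) \cap \overline{B} \subseteq W(\Lambda)$. The induction hypothesis
for $W^\gamma$ gives $\vdash \{W(\delta;\gamma)\}\delta\{W(\gamma)\}$. Apply
(l.c.), then (while) with invariant $W(\gamma)$, and (l.c.) again.
\end{proof}

\section{An Example}
\label{example}

A small loop shows the two kinds of infinite run met in Lemma \ref{unfold}. Take
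one agent, let $D={\mathbb Z} \cup \{-\infty\}$ with the usual order, and
consider
\[ \whl{x \neq 0}{(\ch_{\{1\}}(\{x\});\; n:=n+1)} \]
with postcondition $o=-n$, so that each round costs one unit. The e-predicate
\[ n \in {\mathbb Z} \;\wedge\; (x=0 \to o=-n) \;\wedge\;
(x \neq 0 \to o \geq -n-1) \]
is an invariant. To check this at the choice, put $u(0)=-n-1$. If $o=-n-1$,
take $u(d)=-n-2$ for $d \neq 0$ and let the agent stop. If $o>-n-1$, take
$u(d)=o$ for $d \neq 0$ and let her continue.

Now label the tree with these tables, starting from $x=1$ and $n=0$. For
$o=-1$ the agent stops at every opportunity. A deviation which never stops
meets the labels $-1,-2,\ldots$ and receives $-\infty$. For $o=0$ the
equilibrium run is itself infinite, and it receives its constant label $0$.
This second equilibrium is admitted because the assertions express only partial
correctness.

\section{Conclusions}

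Theorems \ref{sound} and \ref{complete} together are the main result of
\cite{Pauly}, for the full language and all interpretations considered there.
Lemmas \ref{unfold} and \ref{first} identify $\wpre(\cdot,Q)$ as the largest
consistent annotation with $W(\Lambda)=Q$, and the remaining steps manipulate
Hoare rules using equations (\ref{e-ass})--(\ref{e-while}). Transitivity and
the worst outcome enter only in Lemma \ref{unfold}, so completeness does not
depend on them. The same division of labour may help with other solution
concepts that can be tested one move at a time.

\end{document}
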